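\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZN}{\mathbb N}
\newcommand{\ZT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bep}{{\boldsymbol\epsilon}}

\begin{document}

\title[Exponential estimates for rectangular partial sums]{Exponential estimates for the rectangular partial sums of multiple Fourier series}
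\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For functions in $L\log^{d-1}L(\ZT^d)$ we obtain an exponential integral estimate, with exponent $1/d$, for all rectangular partial sums on large sets. Our theorem contains the known estimate for square sums. For functions in $L\log^{3d}L$, in particular in $L^p$ with $p>1$, we show that the critical exponent is $1/\lfloor d/2\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ZT=\ZR/\ZZ$ and $e(x)=e^{2\pi ix}$. For $f\in L^1(\ZT^d)$ and $\bn\in\ZN^d$, the rectangular partial sums of the Fourier series and of the conjugate series are
\begin{align*}
S_\bn f(\bx)&=\sum_{|k_j|\le n_j}\hat f(\bk)e(\bk\cdot\bx),\\
\tilde S_\bn f(\bx)&=\sum_{|k_j|\le n_j}\hat f(\bk)e(\bk\cdot\bx)\prod_{j=1}^d(-i\sgn k_j).
\end{align*}
Put $\Log_k(u)=u\log^k(e+u)$ for $k=0,1,\ldots$. We write $\Log_k(L)(\ZT^d)$ for the corresponding Orlicz space and $\|f\|_{(k)}$ for its Luxemburg norm. Positive constants $c,C$, and those implied by $\lesssim$, depend only on $d$ unless stated otherwise.

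The sums $S_\bn f$ converge in measure when $f\in\Log_{d-1}(L)$ (see \cite{Zyg,Zhi}). By results of Konyagin \cite{Kon} and Getsadze \cite{Get}, no larger Orlicz class has this property. A quantitative problem goes back to Karagulyan \cite{Kar1,Kar2}. Let $\Phi\ge0$ be nondecreasing on $[0,\infty)$, with $\Phi(0+)=0$. How fast may $\Phi$ grow if, for every $f\in\Log_{d-1}(L)$ and $\varepsilon>0$, some set $E$ with $|E|>1-\varepsilon$ is to satisfy
\begin{equation}\label{conv}
\lim_{\min(\bn)\to\infty}\int_E\Phi(|S_\bn f-f|)=0\,?
\end{equation}
The answer expected in \cite{KM} is $\log\Phi(u)=O(u^{1/d})$. For $d=1$ its sufficiency follows from the inequality
\begin{equation}\label{oneD}
\int_\ZT\exp\big(c|\tilde h|/Mh\big)\lesssim1
\end{equation}
of \cite{Kar2}, where $\tilde h$ is the conjugate function and $Mh$ the Hardy--Littlewood maximal function. Sufficiency for $d=2$ is the subject of \cite{Kar1}. In \cite{KM} the case $d\ge3$ and the sharpness for $d=2$ are listed as open, and the square sums are treated in all dimensions.

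\begin{OldTheorem}[Karagulyan and Mkoyan \cite{KM}]\label{TA}
If $f\in\Log_{d-1}(L)(\ZT^d)$, then there is $F>0$ with $|\{F>\lambda\}|\lesssim\|f\|_{(d-1)}/\lambda$ such that
\[
\int_{\ZT^d}\exp\left(\frac{|S_\bn f|+|\tilde S_\bn f|}{F}\right)\lesssim1,\qquad \bn=(n,\ldots,n).
\]
\end{OldTheorem}

A related almost everywhere bound for nearly proportional indices is due to Antonov \cite{Ant}. Our first result extends Theorem \ref{TA} to all rectangles. In the statements we assume $f\ne0$.

\begin{theorem}\label{T1}
If $f\in\Log_{d-1}(L)(\ZT^d)$, then there is a measurable $F>0$ such that
\begin{align}
&|\{F>\lambda\}|\lesssim\|f\|_{(d-1)}/\lambda,\qquad\lambda>0,\label{weak}\\
&\int_{\ZT^d}\exp\left[\left(\frac{|S_\bn f|+|\tilde S_\bn f|}{F}\right)^{1/r}\right]\lesssim1\label{exp1}
\end{align}
whenever $1\le r\le d$ and $\bn\in\ZN^d$ has at most $r$ distinct coordinates.
\end{theorem}

The case $r=1$ is Theorem \ref{TA}. The case $r=d$ gives the expected estimate in every dimension. With a few more logarithms of integrability, however, the exponent $1/d$ is far from the truth. For $d\ge2$ put
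\[
m=\lfloor d/2\rfloor,\qquad \Psi(u)=\frac{u^{1/m}}{\log^4(e+u)}.
\]

\begin{theorem}\label{T2}
Let $d\ge2$ and $f\in\Log_{3d}(L)(\ZT^d)$. For any indices $\bn_1,\ldots,\bn_K$, $K\ge16$,
\begin{equation}\label{max}
\Big\|\max_{k\le K}\big(|S_{\bn_k}f|+|\tilde S_{\bn_k}f|\big)\Big\|_1
\lesssim(\log K)^{m}(\log\log K)^{d-m}\|f\|_{(3d)}.
\end{equation}
Moreover, there is $F>0$ with $\|F\|_1\lesssim\|f\|_{(3d)}$ such that
\begin{equation}\label{exp2}
\int_{\ZT^d}\exp\left[c\,\Psi\left(\frac{|S_\bn f|+|\tilde S_\bn f|}{F}\right)\right]\lesssim1,\qquad\bn\in\ZN^d.
\end{equation}
\end{theorem}

The exponent $1/m$ cannot be increased, even for continuous functions.

\begin{theorem}\label{T3}
Let $d\ge2$ and $\limsup_{u\to\infty}u^{-1/m}\log\Phi(u)=\infty$. There is $f\in C(\ZT^d)$ such that, for every set $E$ of positive measure,
\[
\limsup_{\min(\bn)\to\infty}\int_E\Phi(|S_\bn f-f|)=\infty.
\]
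\end{theorem}

\begin{cor}\label{C1}
For each $\varepsilon>0$, relation \eqref{conv} holds on a set $E$ with $|E|>1-\varepsilon$ in both of the following cases, the bounds on $\Phi$ being required as $u\to\infty$:
\begin{enumerate}
\item[(i)] $f\in\Log_{d-1}(L)(\ZT^d)$ and $\log^+\Phi(u)=O(u^{1/d})$;
\item[(ii)] $d\ge2$, $f\in\Log_{3d}(L)(\ZT^d)$ and $\log^+\Phi(u)=O(\Psi(u))$.
\end{enumerate}
\end{cor}

\begin{cor}\label{C2}
Let $d\ge2$, $p>1$ and $\beta>\lfloor d/2\rfloor$. If the $L^p$ modulus of continuity of $f\in L^p(\ZT^d)$ is $O(\log^{-\beta}(1/\delta))$, then $S_\bn f\to f$ almost everywhere as $\min(\bn)\to\infty$.
\end{cor}

Inequality \eqref{max} improves known bounds already for the maximum over all $\bn$ with $n_j\le N$. For that maximum the Kaczmarz--Kojima theorem \cite{Koj} gives the growth $(\log N)^{d/2}$ in $L^2$. Goginava \cite{Gog} obtains $(\log N)^{d/p}$ in $L^p$, $1<p<2$, and the Carleson--Hunt theorem in one variable gives $(\log N)^{d-1}$. The power $m$ is smaller than these for odd $d\ge3$, and for even $d\ge4$ when $p<2$. Accordingly, Corollary \ref{C2} replaces the threshold $d/p$ of \cite{Zhi,Gog} by $\lfloor d/2\rfloor$. This cannot be lowered, by Bakhvalov's examples \cite{Bak} (with a dummy variable if $d$ is odd).

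Two questions are not settled here. First, we do not know whether the secondary logarithms in Theorem \ref{T2} can be removed for $d\ge3$. Second, in the class $\Log_{d-1}(L)$ itself we only show that the critical exponent lies between $1/d$ and $1/m$. This question is tied to an open problem in one variable. Let $d=2$, and let $\mathcal Cf$ be the Carleson maximal function in the first variable. By \eqref{oneD} the exponent $1$ is admissible as soon as $\mathcal Cf\in L^1$: take for $F$ a multiple of the maximal function of $\mathcal Cf$ in the second variable. This applies to $f\in\Log_2(L)$ by \cite{Lie1}, and it would apply to $f\in\Log_1(L)$ under Lie's conjecture \cite[Conjecture 2]{Lie2} that $\mathcal C$ maps $L\log L$ into $L^1$. So the exponent $1/2$ can be sharp only if that conjecture is false. The weak type bound announced in \cite{OAI} does not suffice for this argument.

The proof of Theorem \ref{T1} iterates an exponential good-$\lambda$ inequality in the spirit of Hunt \cite{Hunt}. Equal indices are merged by the device of Fefferman \cite{Fef2} and Sj\"olin \cite{Sjo}, which is also used in \cite{KM}. For Theorem \ref{T2} we discard scales of low density, as in Fefferman's proof \cite{Fef3} of Carleson's theorem. The remaining scales form a region cut out by conditions on pairs of variables. The sum over this region telescopes to its corners, and counting the corners produces the power $\lfloor d/2\rfloor$. Theorem \ref{T3} rests on a version of Fefferman's example \cite{Fef1}.

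\section{Notations and lemmas}

Let $M_j$ be the uncentered maximal operator in the variable $x_j$, and let $\mathcal M=M_1\cdots M_d$. By a \emph{projection} we mean a Fourier multiplier with symbol $\one_{\{\bk\cdot\mathbf v\le\xi\}}$, where $\xi\in\ZZ$ and $\mathbf v=\pm\mathbf e_j$ or $\mathbf v=\pm\mathbf e_i\pm\mathbf e_j$, $i\ne j$. In the first case we say that it \emph{acts in $x_j$}. Up to a modulation and an automorphism of $\ZT^d$, a projection is the Riesz projection in one variable. Hence the classical inequalities \cite{Zyg}
\begin{equation}\label{zyg}
\|Th\|_{(k-1)}\lesssim\|h\|_{(k)}\quad(1\le k\le d),\qquad|\{|Th|>u\}|\lesssim\|h\|_1/u
\end{equation}
hold for every projection $T$, as well as for $T=M_j$.

\begin{lemma}\label{L1}
Let $T$ be a projection acting in $x_j$, $h\in L^1(\ZT^d)$, $0\le k\le d$, and let $t\ge C$. The set $A=\{|Th|>tM_jh\}$ satisfies
\[
|A|\lesssim e^{-ct},\qquad\int_A\Log_k|Th|\lesssim e^{-ct}\int_{\ZT^d}\Log_k(M_jh).
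\]
\end{lemma}

\begin{proof}
By Fubini's theorem we may work on $\ZT$. There $|Th|\le|\tilde h_1|+Mh$ for a modulation $h_1$ of $h$, so it is enough to treat $Th=\tilde h$. The first bound follows from \eqref{oneD}. For the second, put $\nu(u)=\int\min\{1,(Mh/u)^2\}$. We claim that
\begin{equation}\label{mom}
\int_{\{Mh\le u\}}|\tilde h|^q\le(C_1qu)^q\nu(u),\qquad q\ge2,\ u>0.
\end{equation}
We may assume that $\Omega=\{Mh>u\}$ is not the whole circle. Split $\Omega$ into Whitney arcs $I$, with $|I|\le\dist(I,\Omega^c)\le4|I|$, and let $h=g+\sum b_I$ be the Calder\'on--Zygmund decomposition. Then $|g|\lesssim\min\{u,Mh\}$, so
\[
\|\tilde g\|_q\lesssim q\|g\|_q\lesssim qu\,\nu(u)^{1/q}.
\]
Outside $\Omega$ we have $|\tilde b_I|\lesssim u(M\one_I)^2$. For $w\ge0$,
\[
\int w\sum_I(M\one_I)^2\lesssim\sum_I\int_IMw\lesssim q|\Omega|^{1/q}\|w\|_{q'}.
\]
Since $|\Omega|\le\nu(u)$, duality gives \eqref{mom}.

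On $A_u=A\cap\{u/2<Mh\le u\}$ the ratio $X=|\tilde h|/u$ exceeds $t/2$. Therefore
\[
\Log_k|\tilde h|\lesssim\Log_k(u)X^2\le\Log_k(u)(t/2)^{2-q}X^q
\]
there. Taking $q=t/(2eC_1)$ in \eqref{mom}, we get
\[
\int_{A_u}\Log_k|\tilde h|\lesssim t^2e^{-q}\Log_k(u)\nu(u).
\]
It remains to sum over $u\in2^\ZZ$, using $\sum_u\Log_k(u)\min\{1,(v/u)^2\}\lesssim\Log_k(v)$.
\end{proof}

For $\bla\in\ZZ^d$ and $A\subset\{1,\ldots,d\}$, let $P_A^\bla$ be the multiplier with symbol $\prod_{j\in A}\one_{\{k_j\le\lambda_j\}}$. We omit $A$ when it is the full set, and we put
\[
W_\bla h=\sum_A\mathcal M(P_A^\bla h).
\]
For $1<r\le2\le q$, the maximal operator and the Riesz projection have norms $O(r')$ and $O(r'q)$, respectively, on $L^r(\ell^q)$. These are the Fefferman--Stein and vector-valued Calder\'on--Zygmund inequalities; see \cite[Section 5.6]{Gra}. Thus for any finite families $h_\alpha$ and $\bla_\alpha$,
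\begin{equation}\label{vv}
\Big\|\max_\alpha W_{\bla_\alpha}h_\alpha\Big\|_r\lesssim\big((r')^2q\big)^d\Big\|\Big(\sum_\alpha|h_\alpha|^q\Big)^{1/q}\Big\|_r.
\end{equation}
In particular, if $t\ge2$, $|h_\alpha|\le|f|$, and there are at most $e^{Ct}$ indices $\alpha$, then
\begin{equation}\label{crude}
\Big\|\max_\alpha W_{\bla_\alpha}h_\alpha\Big\|_r\lesssim\big((r')^2t\big)^d\|f\|_r.
\end{equation}

Fix a smooth function $\sigma$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$. A \emph{cell} is a dyadic interval $\omega=[u,u+|\omega|)$ of length at least $1$. Its \emph{parent} is the cell of twice the length containing it. Put $\sigma_\omega(k)=\sigma((k-u)/|\omega|)$. Note that $\sigma_{\omega'}-\sigma_\omega$ vanishes outside $\omega$ if $\omega'\subset\omega$. Also, $\sigma_\omega(k)=\one_{\{k\le u\}}$ on $\ZZ$ if $|\omega|=1$. For a $d$-tuple of cells $\bom$, let $V_\bom$ be the multiplier with symbol $\prod_j\sigma_{\omega_j}(k_j)$.

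\begin{lemma}\label{L2}
Let $h\in L^r(\ZT^d)$, $r>1$, and let $\lambda_j$ lie in the parent of $\omega_j$ for each $j$. Then $|V_\bom h|\lesssim W_\bla h$ a.e.

If, in addition, $R$ is a rectangle with sides $|\omega_j|^{-1}$, $N\ge1$, and $h$ vanishes on the concentric dilate $4NR$, then $|V_\bom h|\lesssim N^{-1}W_\bla h$ a.e.\ on $R$.
\end{lemma}

\begin{proof}
Call a kernel on $\ZT$ \emph{admissible} if it is the Dirac mass or is $O(\min\{\delta^{-1},\delta|x|^{-2}\})$ for some $\delta>0$. Convolution with a tensor product of admissible kernels is dominated by $C\mathcal M$.

Consider one variable and put $\delta=1/|\omega|$. Let $\rho(k)=\rho_0(\delta(k-\lambda))$, where $\rho_0$ is a fixed smooth compactly supported function equal to $1$ on $[-2,2]$. Then
\begin{equation}\label{cot}
\sigma_\omega=(1-\rho)\one_{\{k\le\lambda\}}+\rho\sigma_\omega.
\end{equation}
Two summations by parts show that $\rho$ and $\rho\sigma_\omega$ have admissible kernels. Using \eqref{cot} in each variable proves the first assertion.

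The second differences of $\sigma_\omega$ have $\ell^1$ norm $O(\delta)$. So away from the origin its kernel $\kappa$ is a function of size $O(\delta|x|^{-2})$. The restriction $\kappa'$ of $\kappa$ to $|x|>N\delta$ is therefore $N^{-1}$ times an admissible kernel, and $\kappa-\kappa'$ is supported in $|x|\le N\delta$. Hence the convolution of $h$ with $\bigotimes_j(\kappa_j-\kappa_j')$ vanishes on $R$. Expand this product. One term is $V_\bom h$, and every other term contains a factor $\kappa_j'$. Applying \eqref{cot} to the remaining factors, we bound each such term by $CN^{-1}W_\bla h$.
\end{proof}

A \emph{$j$-segment} is obtained from a point of $\ZT^d$ by letting its $j$th coordinate run over a dyadic interval. Densities in segments refer to linear measure. The union of the $j$-segments in which a set $E$ has density at least $\mu$ has measure at most $|E|/\mu$. A \emph{grid set} is a union of dyadic cubes of a fixed side $2^{-B}$.

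For a grid set $G$ and $\by\in G$, let $I_j(\by)$ be the dyadic interval defining the longest $j$-segment through $\by$ that is contained in $G$. Put $R_G(\by)=\prod_jI_j(\by)$.

\begin{lemma}\label{L3}
For every grid set $G$ and $0<\varepsilon<1$ there are grid sets $\Omega$ and $Z$ such that
\[
|\Omega|\lesssim\varepsilon^{1-2^{d-1}}|G|,\qquad|Z|\lesssim\varepsilon|G|,\qquad R_G(\by)\subset\Omega\ \text{ for }\by\in G\setminus Z.
\]
\end{lemma}

\begin{proof}
For $d=1$ take $\Omega=G$ and $Z=\varnothing$. Let $d\ge2$ and argue by induction. Let $G'$ be the union of the $1$-segments in which $G$ has density at least $\varepsilon$, so that $|G'|\le|G|/\varepsilon$.

The maximal $1$-segments $S\subset G$ partition $G$. Call $\by\in S$ \emph{exceptional} if for some $j\ge2$ the set $\{\bz\in S:|I_j(\bz)|\ge|I_j(\by)|\}$ has density less than $\varepsilon$ in $S$. For each $j$, such points form an upper level set of $|I_j|$ of density less than $\varepsilon$ in $S$. So the exceptional points have total measure at most $d\varepsilon|G|$.

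Let $\by\in S$ be nonexceptional and $j\ge2$. If $\bz\in S$ and $|I_j(\bz)|\ge|I_j(\by)|$, then $I_j(\bz)\supset I_j(\by)$. Hence, if we move $S$ by changing its $j$th coordinate to any value in $I_j(\by)$, we get a segment in which $G$ has density at least $\varepsilon$. This segment lies in $G'$. Consequently, for \emph{every} $\bz\in S$ and $j\ge2$, the $j$-segment through $\bz$ defined by $I_j(\by)$ lies in $G'$.

Apply the induction hypothesis, with $\varepsilon^2$, to each slice $x_1=\text{const}$ of $G'$. Combining the slices, we obtain sets $\Omega'$ and $Z'$ with $|\Omega'|\lesssim\varepsilon^{1-2^{d-1}}|G|$ and $|Z'|\lesssim\varepsilon|G|$. For nonexceptional $\by\in S$ they satisfy
\[
\{z_1\}\times I_2(\by)\times\cdots\times I_d(\by)\subset\Omega',\qquad\bz\in S\setminus Z'.
\]
Let $Z$ consist of the exceptional points and of all segments $S$ in which $Z'$ has density greater than $1/2$. Let $\Omega$ be the union of the $1$-segments in which $\Omega'$ has density at least $1/2$. These sets have the required properties.
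\end{proof}

The next lemma is an elementary relative of the upper bound theorem for unions of orthants; compare \cite{BSTY}.

\begin{lemma}\label{L4}
Let $D$ be obtained from $\{1,\ldots,B\}^d$ by removing at most $\nu$ sets of the form $\{\ba:a_i>u,\ a_j>v\}$, where $u,v$ are integers and $i=j$ is allowed. The function
\[
\gamma_D(\bc)=\sum_{\bep\in\{0,1\}^d}(-1)^{|\bep|}\one_D(\bc+\bep),\qquad\bc\in\ZN^d,
\]
is supported in $D$ and is nonzero at $\lesssim(\nu+1)^{\lfloor d/2\rfloor}$ points.
\end{lemma}

\begin{proof}
The first assertion holds because $D$ is closed under decreasing coordinates in $\ZN^d$. For a given $j$, the conditions on $\ba\in D$ that involve $a_j$ can be written as
\[
a_j\le b_j,\qquad a_j\le\psi_{ij}(a_i)\quad(i\ne j),
\]
where $b_j$ is an integer and each integer-valued function $\psi_{ij}$ takes at most $\nu+1$ values.

Suppose that $\gamma_D(\bc)\ne0$. For each $j$ there is $\bep$ with $\epsilon_j=0$ such that $\bc+\bep\in D$ and $\bc+\bep+\mathbf e_j\notin D$, since otherwise the terms would cancel in pairs. Thus for each $j$ one of the equations
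\[
c_j=b_j,\qquad c_j=\psi_{ij}(c_i),\qquad c_j=\psi_{ij}(c_i+1)\qquad(i\ne j)
\]
holds. Fix one of the $O(1)$ possible systems of $d$ such equations, and draw an arrow $j\to i$ when the equation for $c_j$ involves $c_i$.

Following the arrows from any vertex, we reach either a vertex whose coordinate is prescribed or a cycle. The cycles are disjoint and have length at least $2$, so there are at most $\lfloor d/2\rfloor$ of them. One coordinate on each cycle determines $\bc$, and each of these coordinates has at most $\nu+1$ possible values.
\end{proof}

\begin{lemma}\label{L5}
For large $N$ there is a polynomial $h_N$ on $\ZT^2$, with spectrum in $[1,N]^2$ and $\|h_N\|_\infty\lesssim1$, such that
\[
\max_{\bn\in[1,N]^2}|S_\bn h_N(x,y)|\ge c\log N,\qquad(x,y)\in[1/4,3/4]^2.
\]
\end{lemma}

\begin{proof}
Take a smooth function $w$ supported in $(0,1)$ and equal to $1$ on $[1/5,3/4]$. Put $\theta_k=x-k/N$ and
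\[
h_N(x,y)=\sum_{k=1}^Ne(ky)\,\frac1N\sum_lw(l/N)e(l\theta_k).
\]
The normalized inner sum is $O((1+N\dist(\theta_k,\ZZ))^{-2})$, so $h_N$ is uniformly bounded.

Let $(x,y)\in[1/4,3/4]^2$. Consider the partial sum over $l\le n=\lfloor Ny\rfloor$ and $k\le Nx-1$. For these $k$ we have $1/N\le\theta_k\le3/4$, and two summations by parts give
\[
\frac1N\sum_{l\le n}w(l/N)e(l\theta_k)=\frac{e(n\theta_k)}{2\pi iN\theta_k}+O\left(\frac1N+\frac1{(N\theta_k)^2}\right).
\]
Also $e(ky+n\theta_k)=e(Nxy)(1+O(\theta_k))$. Hence the partial sum equals
\[
\frac{e(Nxy)}{2\pi i}\sum_{1\le k\le Nx-1}\frac1{Nx-k}+O(1)=\frac{e(Nxy)}{2\pi i}\log N+O(1).\qedhere
\]
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $\|f\|_{(d-1)}=1$. We use the identities
\begin{align*}
\one_{\{|k|\le n\}}&=\one_{\{k\le n\}}+\one_{\{-k\le n\}}-\one_{\{k\le0\}}-\one_{\{-k\le-1\}},\\
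\sgn(k)\one_{\{|k|\le n\}}&=\one_{\{k\le n\}}-\one_{\{-k\le n\}}+\one_{\{-k\le-1\}}-\one_{\{k\le-1\}}.
\end{align*}
Split $\{1,\ldots,d\}$ into $r$ nonempty groups on each of which $n_j$ is constant, and expand the symbols of $S_\bn$ and $\tilde S_\bn$. Within one group, merge the factors that depend on $n$ by the formula
\[
\prod_{j\in A}\one_{\{z_j\le n\}}=\sum_{j\in A}\one_{\{z_j\le n\}}\prod_{\substack{i\in A\\i<j}}\one_{\{z_i<z_j\}}\prod_{\substack{i\in A\\i>j}}\one_{\{z_i\le z_j\}},\qquad z_j=\pm k_j.
\]
Now each group contributes one projection acting in a single variable, and its other factors are independent of $n$. So $S_\bn f$ and $\tilde S_\bn f$ are sums of $O(1)$ terms, each a unimodular multiple of $T_r\cdots T_1g$. Here $T_l$ is a projection acting in some $x_{j_l}$, and $g$ is obtained from $f$ by applying $d-r$ projections from a fixed finite list. By \eqref{zyg} we have $\|g\|_{(r-1)}\lesssim1$, and the representation extends from polynomials to $f$ by continuity in measure.

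For one such term put $v_0=|g|$ and $v_l=M_{j_l}v_{l-1}$. These functions do not depend on the thresholds of the $T_l$. By \eqref{zyg},
\begin{equation}\label{vl}
\|v_l\|_{(r-1-l)}\lesssim1\quad(l<r),\qquad|\{v_r>\lambda\}|\lesssim1/\lambda.
\end{equation}
Fix $t\ge C$ and put $h_0=g$. For $1\le l<r$ define $h_l$ and $b_l$ by
\[
T_lh_{l-1}=th_l+b_l,\qquad b_l=T_lh_{l-1}\cdot\one_{\{|T_lh_{l-1}|>tv_l\}}.
\]
Then $|h_l|\le v_l$, and
\begin{equation}\label{split}
T_r\cdots T_1g=t^{r-1}T_rh_{r-1}+\sum_{l=1}^{r-1}t^{l-1}T_r\cdots T_{l+1}b_l.
\end{equation}

Since $M_{j_l}h_{l-1}\le v_l$, Lemma \ref{L1} and \eqref{vl} give $\int\Log_{r-1-l}|b_l|\lesssim e^{-ct}$. We have $\Log_k(au)\le a(1+\log a)^k\Log_k(u)$ for $a\ge1$. Taking $a=e^{ct/2}$, we get $\|b_l\|_{(r-1-l)}\lesssim e^{-ct/2}$. Then \eqref{zyg} yields
\[
|\{|T_r\cdots T_{l+1}b_l|>1\}|\lesssim e^{-ct/2}.
\]
Lemma \ref{L1} also gives $|\{|T_rh_{r-1}|>tv_r\}|\lesssim e^{-ct}$. Therefore \eqref{split} implies
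\[
|\{|T_r\cdots T_1g|>t^r(v_r+r)\}|\lesssim e^{-ct/2}.
\]

Let $F$ be a large constant times the sum of the functions $v_r+r$, taken over the finitely many choices of $r$, $g$ and $j_1,\ldots,j_r$. Then \eqref{weak} follows from \eqref{vl}. Moreover $|\{|S_\bn f|+|\tilde S_\bn f|>t^rF\}|\lesssim e^{-2t}$ for all $t>0$, which gives \eqref{exp1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The main work is the following inequality. Let $\Xi\subset\ZZ$ have at most $K$ elements, $K\ge16$, and put $t=\log K$. We shall prove that
\begin{equation}\label{key}
\Big\|\max_{\bxi\in\Xi^d}|P^\bxi f|\Big\|_1\lesssim(p')^{3d}\,t^m(\log t)^{d-m}\|f\|_p,\qquad1<p\le2.
\end{equation}
The parameters of the proof are
\[
N=\lceil t^{2dp'}\rceil,\qquad q=\log N,\qquad\mu=N^{-2d-2},\qquad r'=2p',
\]
and the least integer $J$ with $N^J>K$. Note that
\begin{equation}\label{par}
2dp'\le q\lesssim p'\log t,\qquad J\le1+t/q\le t.
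\end{equation}

\textbf{Step 1: Linearization and levels.}
We may assume that $f$ is a polynomial. By uniform continuity, it is enough to bound the $L^1$ norm of
\[
Tf(\by)=P^{\bxi(\by)}f(\by),
\]
where $\bxi(\by)\in\Xi^d$ is constant on the dyadic cubes of side $2^{-B}$ and $B$ is large. No constant will depend on $B$. After modulating $f$ and translating $\Xi$, we may assume that $\Xi^d$ and the spectrum of $f$ lie in $[2^{B-1},2^B)^d$.

For $0\le a\le B$ let $\omega_a(\xi)$ be the cell of length $2^{B-a}$ containing $\xi$. Put
\[
v_\ba(\by)=V_\bom f(\by)\quad\text{with }\omega_j=\omega_{a_j}(\xi_j(\by)).
\]
Then $v_{(B,\ldots,B)}=Tf$. Since $\sigma=0$ on $[1/2,\infty)$, we have $v_\ba=0$ if some $a_j=0$. Therefore
\begin{equation}\label{tel}
Tf=\sum_{\ba\in\{1,\ldots,B\}^d}\Delta_\ba,\qquad\Delta_\ba=\sum_{\bep\in\{0,1\}^d}(-1)^{|\bep|}v_{\ba-\bep}.
\end{equation}

For $0\le s\le J$, let $\mathcal P_s$ be the family of maximal cells in $[0,2^B)$ that either have length $1$ or contain at most $KN^{-s}$ points of $\Xi$. These partitions become finer as $s$ grows. For $\xi\in\Xi$ define $\tau_s(\xi)$ by $\omega_{\tau_s(\xi)}(\xi)\in\mathcal P_s$. Then $0=\tau_0\le\tau_1\le\cdots\le\tau_J=B$.

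Let $\omega\in\mathcal P_s$, $s<J$, and consider the parents of those cells of $\mathcal P_{s+1}$ that are strictly contained in $\omega$. If there are any, then $\omega$ contains at most $KN^{-s}$ points of $\Xi$, while each of these parents contains more than $KN^{-s-1}$. So fewer than $N$ of the parents are minimal. Choose a point of $\Xi$ in each minimal one, and do this for every $\omega$. We obtain a set $\Lambda_s\subset\Xi$ with at most $N$ points in each cell of $\mathcal P_s$, and with the following property:
\begin{itemize}
\item[($*$)] if $\tau_s(\xi)<\tau_{s+1}(\xi)$, then some $\lambda\in\Lambda_s\cap\omega_{\tau_s(\xi)}(\xi)$ lies in the parent of $\omega_a(\xi)$ for all $a\le\tau_{s+1}(\xi)$.
\end{itemize}

\textbf{Step 2: The region of dense scales.}
For $1\le i\le d$, $0\le s<J$ and $\omega\in\mathcal P_s$, put
\[
E_{i,s,\omega}=\{\by:\xi_i(\by)\in\omega\}.
\]
For fixed $i$ and $s$ these grid sets partition $\ZT^d$. If $\by\in E_{i,s,\omega}$, let $2^{\beta_{ijs}(\by)-B}$ be the length of the longest $j$-segment through $\by$ in which $E_{i,s,\omega}$ has density at least $\mu$. The integers $\beta_{ijs}(\by)\in[0,B]$ are nonincreasing in $s$. Define
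\[
D(\by)=\{1,\ldots,B\}^d\setminus\bigcup_{i,j,s}\{\ba:a_i>\tau_s(\xi_i(\by)),\ a_j>\beta_{ijs}(\by)\}.
\]
The cube $\{1,\ldots,B\}^d$ is the disjoint union of the boxes
\[
Q_\bs(\by)=\prod_{i=1}^d\big(\tau_{s_i}(\xi_i(\by)),\,\tau_{s_i+1}(\xi_i(\by))\big],\qquad\bs\in\{0,\ldots,J-1\}^d.
\]
For $\ba\in Q_\bs(\by)$ we have $a_i>\tau_s(\xi_i(\by))$ exactly when $s\le s_i$. Hence, for such $\ba$,
\begin{equation}\label{box}
\ba\in D(\by)\iff a_j\le\beta_j:=\min_i\beta_{ijs_i}(\by)\ \text{ for all }j.
\end{equation}
Classify the points of $Q_\bs(\by)\setminus D(\by)$ by the first $j$ with $a_j>\beta_j$. Let $U_{\bs,j}f(\by)$ be the sum of $\Delta_\ba(\by)$ over the $j$th class. Then \eqref{tel} becomes
\begin{equation}\label{dec}
Tf(\by)=\sum_{\ba\in D(\by)}\Delta_\ba(\by)+\sum_{\bs,j}U_{\bs,j}f(\by).
\end{equation}

\textbf{Step 3: The terms of low density.}
Fix $\bs$ and $j$. With $\bxi(\by)$ held fixed, $U=U_{\bs,j}$ is a linear operator, and we apply it to an arbitrary $h\in L^2$. If the $j$th class is nonempty, it is a box $\prod_l(u_l,u_l']\subset Q_\bs(\by)$ with $\beta_j\le u_j<B$. Then $Uh(\by)=h_\by(\by)$, where $h_\by$ is obtained from $h$ by the multiplier
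\[
\prod_{l=1}^d\Big(\sigma_{\omega_{u_l'}(\xi_l(\by))}-\sigma_{\omega_{u_l}(\xi_l(\by))}\Big)(k_l).
\]

For $\bom\in\prod_l\mathcal P_{s_l}$ put $E_\bom=\bigcap_lE_{l,s_l,\omega_l}$. Let $h_\bom$ be the part of the Fourier series of $h$ with spectrum in $\prod_l\omega_l$. If $\by\in E_\bom$, the multiplier above is supported in $\prod_l\omega_l$. By ($*$) and Lemma \ref{L2},
\[
|h_\by|\lesssim H_\bom:=\sum_{\bla\in\prod_l(\Lambda_{s_l}\cap\omega_l)}W_\bla h_\bom,\qquad\|H_\bom\|_2\lesssim N^d\|h_\bom\|_2.
\]

Let $I(\by)$ be the $j$-segment through $\by$ of length $2^{\beta_j+1-B}$. By the definition of $\beta_j$, the set $E_\bom$ has density less than $\mu$ in $I(\by)$. In the $j$th variable, the spectrum of $h_\by$ lies in an interval of length $2^{B-u_j}\le2/|I(\by)|$. So in this variable $h_\by$ is reproduced by convolution with a kernel of size $O(\min\{\delta^{-1},\delta|x|^{-2}\})$, where $\delta=|I(\by)|$. Thus, for almost every $\by\in E_\bom$ with a nonempty class,
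\[
|Uh(\by)|\le C\inf_{I(\by)}M_jH_\bom.
\]
On each line parallel to the $j$th axis, select the maximal segments among those $I(\by)$ with $\by\in E_\bom$ and $|Uh(\by)|>u$. They are disjoint, so
\[
|\{\by\in E_\bom:|Uh(\by)|>u\}|\le\mu\,|\{CM_jH_\bom>u\}|,\qquad u>0.
\]
Integrating in $u$ and summing over $\bom$, we obtain
\[
\|Uh\|_2^2\lesssim\mu N^{2d}\sum_\bom\|h_\bom\|_2^2\le N^{-2}\|h\|_2^2.
\]

On the other hand, Lemma \ref{L2} gives $|Uh|\lesssim\max_{\bla\in\Xi^d}W_\bla h$. By \eqref{crude}, the norm of $U$ on $L^r$ is $\lesssim((p')^2t)^d$. Interpolate between $L^r$ and $L^2$. The weight of $L^2$ at the exponent $p$ is $1/(p'-1)\ge1/p'$, so
\[
\|Uf\|_p\lesssim((p')^2t)^dN^{-1/p'}\|f\|_p\le(p')^{2d}t^{-d}\|f\|_p.
\]
There are at most $dt^d$ pairs $(\bs,j)$. Hence
\begin{equation}\label{low}
\sum_{\bs,j}\|U_{\bs,j}f\|_1\lesssim(p')^{2d}\|f\|_p.
\end{equation}

\textbf{Step 4: The corners.}
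Summation by parts and Lemma \ref{L4}, with $\nu=d^2J$, give
\begin{equation}\label{corner}
\Big|\sum_{\ba\in D(\by)}\Delta_\ba(\by)\Big|=\Big|\sum_\bc\gamma_{D(\by)}(\bc)v_\bc(\by)\Big|\lesssim J^m\max_{\bc\in D(\by)}|v_\bc(\by)|.
\end{equation}
We shall bound the last maximum by localizing $f$, so that few frequencies are present at most points.

For each $E=E_{i,s,\omega}$, let $G$ be the union of all segments, in all $d$ directions, in which $E$ has density at least $\mu$. Then $|G|\le d|E|/\mu$. Apply Lemma \ref{L3} to $G$ with $\varepsilon=\mu N^{-2}$, and enlarge the resulting set $\Omega$ to
\[
\Omega_{i,s,\omega}=\{\mathcal M\one_\Omega\ge(4N)^{-d}\}.
\]
This set contains $4NR$ for every rectangle $R\subset\Omega$, and its measure is $\lesssim N^C|E|$. Let $Z$ be the union of all the exceptional sets from Lemma \ref{L3}, and put $\mathcal N=\sum_{i,s,\omega}\one_{\Omega_{i,s,\omega}}$. Since $\sum_\omega|E_{i,s,\omega}|=1$ and $J\le N$, we have
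\begin{equation}\label{count}
|Z|\lesssim N^{-1},\qquad\|\mathcal N\|_1\lesssim N^{C+1}.
\end{equation}

Let $\alpha=(\bs,\bla)$ run over all pairs with $\lambda_i\in\Lambda_{s_i}$ for each $i$. There are at most $(JK)^d$ such pairs. With $\omega_i$ the cell of $\mathcal P_{s_i}$ containing $\lambda_i$, put
\[
f_\alpha=f\prod_{i=1}^d\one_{\Omega_{i,s_i,\omega_i}}.
\]
Then $\sum_\alpha|f_\alpha|^q\le|f|^q(N\mathcal N)^d$. We have $1/r=1/p+1/(2p')$ and $2p'\le q/d$. So H\"older's inequality and \eqref{count} give
\begin{equation}\label{lq}
\Big\|\Big(\sum_\alpha|f_\alpha|^q\Big)^{1/q}\Big\|_r\le\|f\|_p\,\|N\mathcal N\|_1^{d/q}\lesssim\|f\|_p.
\end{equation}

Now let $\by\notin Z$ and $\bc\in D(\by)$, say $\bc\in Q_\bs(\by)$. Choose $\lambda_i$ by ($*$) for $\xi_i(\by)$ and $s_i$, and put $\alpha=(\bs,\bla)$. Note that $\by\in E_{i,s_i,\omega_i}$ for every $i$. Let $R$ be the dyadic rectangle containing $\by$ with sides $2^{c_j-B}$. By \eqref{box} we have $c_j\le\beta_{ijs_i}(\by)$ for all $i,j$. Hence $R\subset R_G(\by)$ for the set $G$ associated with each $E_{i,s_i,\omega_i}$, and so $4NR\subset\Omega_{i,s_i,\omega_i}$ for each $i$. Thus $f-f_\alpha$ vanishes on $4NR$. By Lemma \ref{L2}, for almost every $\by\notin Z$,
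\[
|v_\bc(\by)|\lesssim W_\bla f_\alpha(\by)+N^{-1}W_\bla(f-f_\alpha)(\by).
\]
Take the maximum over $\alpha$. Estimate the first term by \eqref{vv} and \eqref{lq}, and the second by \eqref{crude} and $t^d\le N$. Together with \eqref{corner} and \eqref{par}, this gives
\begin{equation}\label{high}
\int_{\ZT^d\setminus Z}\Big|\sum_{\ba\in D(\by)}\Delta_\ba(\by)\Big|\,d\by
\lesssim(p')^{2d}J^mq^d\|f\|_p\lesssim(p')^{3d}t^m(\log t)^{d-m}\|f\|_p.
\end{equation}
Finally, \eqref{crude} and \eqref{count} yield
\[
\int_Z|Tf|\lesssim N^{-1/p'}((p')^2t)^d\|f\|_p\le(p')^{2d}\|f\|_p.
\]
Combining this with \eqref{dec}, \eqref{low} and \eqref{high} proves \eqref{key}.

\textbf{Step 5: Conclusion.}
Assume $\|f\|_{(3d)}=1$. Each of $S_\bn$ and $\tilde S_\bn$ is a sum of at most $4^d$ unimodular multiples of operators $P^\bxi$ with $\xi_j\in\{n_j,0,-1,-n_j-1\}$. So the maximal operator in \eqref{max} obeys the bound \eqref{key}.

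We now use Yano's extrapolation argument. Let $f_0=f\one_{\{|f|\le1\}}$, and let $f_k=f\one_{\{2^{k-1}<|f|\le2^k\}}$ for $k\ge1$. For $p'=k+2$ we have $\|f_k\|_p\lesssim\|f_k\|_1+2^{-k}$. Since $\sum_k(k+2)^{3d}(\|f_k\|_1+2^{-k})\lesssim1$, inequality \eqref{max} follows.

Put $g_\bn=|S_\bn f|+|\tilde S_\bn f|$. For $l\ge2$ let $K_l=\lceil\exp2^l\rceil$ and $\varphi_l=2^{lm}l^{d-m}$. By \eqref{max}, the maximum of any $K_l$ of the functions $g_\bn$ has $L^1$ norm at most $C_2\varphi_l$. Start with $G_l=0$. As long as some $\bn$ satisfies $\|(g_\bn-G_l)_+\|_1>C_2\varphi_l/K_l$, replace $G_l$ by $\max\{G_l,g_\bn\}$. Each step increases $\|G_l\|_1$ by more than $C_2\varphi_l/K_l$, so fewer than $K_l$ steps are made. The final function satisfies
\[
\|G_l\|_1\le C_2\varphi_l,\qquad|\{g_\bn>G_l+\varphi_l\}|\le C_2/K_l\quad\text{for all }\bn.
\]
Let $F=1+\sum_{l\ge2}G_l/(l^2\varphi_l)$. Then $\|F\|_1\lesssim1$ and
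\[
|\{g_\bn/F>l^2\varphi_l\}|\lesssim\exp(-2^l).
\]
Since $d-m+2\le4m$, we have $\Psi(u)\lesssim2^l$ for $u\le(l+1)^2\varphi_{l+1}$. Summation over $l$ gives \eqref{exp2} for a small $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
With $h_N$ from Lemma \ref{L5}, put
\[
f_N(\bx)=e\big(N(x_1+\cdots+x_d)\big)\prod_{i=1}^mh_N(x_{2i-1},x_{2i}).
\]
This polynomial is uniformly bounded and has spectrum in $[N,2N]^d$. At each point of $Q=[1/4,3/4]^d$, some $\bn\in[N,2N]^d$ satisfies $|S_\bn f_N|\ge(c\log N)^m$.

Choose rapidly increasing numbers $u_k\ge1$ with $\log\Phi(u_k)\ge k(2^ku_k)^{1/m}$, and put
\[
N_k=\big\lceil\exp\big(C_0(2^ku_k)^{1/m}\big)\big\rceil,
\]
where $C_0$ is a large constant. We may assume $N_{k+1}>2N_k$. Let $\bz_k$ run periodically through $\{0,1/2\}^d$, and define the continuous function
\[
f(\bx)=\sum_{k\ge1}2^{-k}f_{N_k}(\bx-\bz_k).
\]
For $\bn\in[N_k,2N_k]^d$ we have $S_\bn f(\bx)-f(\bx)=2^{-k}S_\bn f_{N_k}(\bx-\bz_k)+O(1)$. If $C_0$ is large, then at each point of $Q+\bz_k$ one of these differences has modulus at least $u_k$. Therefore
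\[
\max_{\bn\in[N_k,2N_k]^d}\int_E\Phi(|S_\bn f-f|)\ge|E\cap(Q+\bz_k)|\,\frac{\Phi(u_k)}{(2N_k)^d}.
\]
The last fraction tends to infinity. The translates of $Q$ cover $\ZT^d$, so $|E\cap(Q+\bz_k)|\ge2^{-d}|E|$ for infinitely many $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\Theta(u)=u^{1/d}$ in case (i) and $\Theta=\Psi$ in case (ii). Choose polynomials $p_k$ such that $f-p_k$ has norm at most $4^{-k}$ in the relevant Orlicz space. We may assume that $f$ is not a polynomial. Let $F_k$ be the function given for $f-p_k$ by Theorem \ref{T1} or Theorem \ref{T2}, respectively. Put $\eta_k=C2^{-k}/\varepsilon$. For large $C$, the set
\[
E=\bigcap_k\{F_k\le\eta_k,\ |f-p_k|\le\eta_k\}
\]
has measure greater than $1-\varepsilon$. If $\min(\bn)$ exceeds the degree of $p_k$, then on $E$
\[
|S_\bn f-f|\le\eta_k(1+X),\qquad X=|S_\bn(f-p_k)|/F_k,
\]
and $\int\exp(c\Theta(X))\lesssim1$.

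By the growth assumption, for all sufficiently large $k$ and $u$ we have $\Phi(\eta_k(1+u))\le\exp(c\Theta(u)/2)$. Hence, for large $k$ and $u_0$,
\[
\limsup_{\min(\bn)\to\infty}\int_E\Phi(|S_\bn f-f|)\lesssim\Phi(\eta_k(1+u_0))+\sup_{u\ge u_0}e^{-c\Theta(u)/2}.
\]
Let $k\to\infty$ and then $u_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
In this proof the constants may depend on $f$, $p$ and $\beta$. By Jackson's theorem, $f=\sum_{l\ge1}g_l$ in $L^p$, where $g_l$ is a polynomial of degree at most $2^{2^l}$ in each variable and $\|g_l\|_p\lesssim2^{-l\beta}$. The number of distinct partial sums of $g_l$ is at most $2^{d2^l}$. So \eqref{max} gives
\[
\sum_l\Big\|\sup_\bn|S_\bn g_l|\Big\|_1\lesssim\sum_l2^{l(m-\beta)}l^{d-m}<\infty.
\]
Thus $\sum_l\sup_\bn|S_\bn g_l|$ is finite almost everywhere. At such points we may pass to the limit termwise in $S_\bn f=\sum_lS_\bn g_l$, and the limit is $\sum_lg_l=f$ almost everywhere.
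\end{proof}

\end{document}
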